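\documentclass{article}

\usepackage[dvipsnames]{xcolor}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\surface}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\defn}[1]{\textcolor{purple}{\emph{#1}}}

\title{Spanning spheres with holes from shortest cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\surface_q$ for the sphere with $q$ holes. Clinch et al.~\cite{CDF} showed that a triangulation of the orientable surface with $h$ handles contains a spanning triangulated $\surface_{2h}$ once its facewidth reaches a bound of order $h\cdot 2^h\cdot(2h-1)!!$. We give a short proof that uses only basic surface topology and Menger's theorem. It suffices that every nonseparating cycle has at least $8h\cdot 2^h$ edges. On the torus the proof needs no hypothesis, so it also yields the spanning cylinder theorem of Nevo and Tarabykin~\cite{NT}.
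\end{abstract}

%============================================================================
\section{Introduction}
%============================================================================

Deleting the interiors of $q$ disjoint closed disks from the sphere produces $\surface_q$, the \defn{sphere with $q$ holes}. This note concerns triangulated surfaces in which some of the faces form a sphere with holes that covers every vertex. We first fix terminology; see~\cite{MT} for background.

We write $\T_{h,q}$ for the compact connected orientable surface with $h$ handles and $q$ holes, and put $\T_h:=\T_{h,0}$. Thus $\T_{0,q}=\surface_q$, and $\surface_2$ is the \defn{cylinder}. Filling each hole of a surface $\M$ with a closed disk, called a \defn{cap}, gives a closed surface $\overline{\M}$. A \defn{circle} is a piecewise linear simple closed curve. It is \defn{nonseparating} if its complement is connected.

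A \defn{triangulation} of $\M$ is a finite simple graph $G$ embedded in $\M$ so that it covers the boundary of $\M$ and each face is a disk bounded by three edges. We identify subgraphs of $G$ with their images. We say that $G$ contains a \defn{spanning triangulated $\surface_q$} if some union of closed faces is homeomorphic to $\surface_q$ and contains $V(G)$. The vertices and edges in this union then form a spanning subgraph that triangulates it. If $\M$ is closed, the \defn{facewidth} of $G$ is the least number of points in which a noncontractible circle can meet $G$.

By working from the irreducible triangulations of the torus, Nevo and Tarabykin obtained the following.

\begin{thm}[\cite{NT}]\label{thm:torus}
Each triangulation of $\T_1$ contains a spanning triangulated cylinder.
\end{thm}

Clinch, Dewar, Fuladi, Gorsky, Huynh, Kastis, Nakamoto, Nixon and Servatius extended this to all orientable surfaces under a facewidth hypothesis.

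\begin{thm}[{\cite[Theorem~1.4]{CDF}}]\label{thm:facewidth}
For some function $\gamma(h)\in O(h\cdot 2^h\cdot(2h-1)!!)$, each triangulation of $\T_h$ of facewidth at least $\gamma(h)$ contains a spanning triangulated $\surface_{2h}$.
\end{thm}

Their explicit function has $\gamma(1)=5$ and $\gamma(2)=29$, and satisfies
\begin{equation}\label{eq:gamma}
\gamma(h)\geq(4h+1)\cdot 2^{h-1}\cdot(2h-3)!!.
\end{equation}
Their proof rests on two packing theorems for disjoint homotopic cycles, due to Schrijver~\cite{Sch} and to Brunet, Mohar and Richter~\cite{BMR}. Handles are cut in the middle of long sequences of such cycles, which keep the facewidth large after the cut.

We show that the packing theorems and the long sequences can both be dispensed with. The resulting argument proves a stronger statement.

\begin{thm}\label{thm:main}
Let $h\geq1$, and let $G$ be a triangulation of $\T_h$ in which every nonseparating cycle has at least
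\[
f(h):=\sum_{j=0}^{h-1}2^j(4h+4j-1)=(8h-9)2^h-4h+9
\]
edges. Then $G$ contains a spanning triangulated $\surface_{2h}$.
\end{thm}

The first values of $f$ are $3$, $29$ and $117$, and~\eqref{eq:gamma} gives $f(h)<\gamma(h)$ for $h\geq3$. So $f(h)\leq\gamma(h)$ for every $h\geq1$. A nonseparating cycle is noncontractible, and pushing its edges into adjacent faces gives a circle that meets $G$ only at the vertices of the cycle. Its number of edges is therefore at least the facewidth. Hence Theorem~\ref{thm:main} implies Theorem~\ref{thm:facewidth}, explicit function included (the case $h=0$ being trivial). Since every cycle has at least three edges, it also implies Theorem~\ref{thm:torus}.

As in~\cite{CDF}, we remove one cylinder for each handle, avoid the existing holes by counting, and shrink the cylinders at the end. The saving is that a single estimate on the neighbourhood of a shortest nonseparating cycle, Lemma~\ref{lem:half}, does two jobs. It supplies the next cylinder, and it shows that nonseparating cycles remain long when that cylinder is removed. The closest earlier arguments are discussed at the end of Section~\ref{sec:main}.

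\subsection{Motivation}

Spanning planar subsurfaces are useful in rigidity theory. Kir\'aly~\cite{Kir} proved that every planar graph that is generically rigid in $\mathbb{R}^2$ has an infinitesimally rigid realization whose vertices occupy at most $26$ points. A triangulated $\surface_q$ is planar and generically rigid in $\mathbb{R}^2$ (see~\cite[Section~1]{NT}), and adding edges preserves infinitesimal rigidity. So the application given in~\cite{NT,CDF} holds under the hypothesis of Theorem~\ref{thm:main}.

\begin{cor}
If every nonseparating cycle in a triangulation $G$ of $\T_h$ has at least $f(h)$ edges, then $G$ has an infinitesimally rigid realization in $\mathbb{R}^2$ that uses at most $26$ points.
\end{cor}

%============================================================================
\section{The shortest nonseparating cycle}\label{sec:shortest}
%============================================================================

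Let $G$ be a triangulation of $\M=\T_{h,q}$. The \defn{class} $[W]$ of a closed walk or closed curve $W$ is its homology class in $H_1(\overline{\M};\mathbb{Z}_2)$. The edges that a closed walk uses an odd number of times split into cycles, and its class is the sum of theirs. We use the following standard properties of classes.

\begin{fact}\label{fact:homology}
The following hold in the closed orientable surface $\overline{\M}$.
\begin{enumerate}
\item[(a)] Pairwise disjoint circles have a connected complement if and only if their classes are linearly independent.
\item[(b)] The classes of the boundary circles of a subsurface sum to zero.
\item[(c)] Two circles that cross exactly once have linearly independent classes.
\end{enumerate}
\end{fact}

Give \defn{length} $0$ to the edges in the boundary of $\M$ and length $1$ to all other edges, and write $|W|$ for the length of a walk $W$. The \defn{width} of $G$ is the least length of a cycle, or equivalently of a closed walk, with nonzero class. It is infinite if $h=0$. It is always at least $1$, because a cycle of length $0$ bounds a cap. If $q=0$, it is the number of edges in a shortest nonseparating cycle.

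Now suppose that $h\geq1$. Let $w$ be the width of $G$, and fix a cycle $C$ of length $w$ with class $c\neq0$. Let $d(v)$ be the least length of a path from the vertex $v$ to $C$. Let $B_t$ be the subgraph induced by the vertices with $d(v)\leq t$.

\begin{lem}\label{lem:half}
Let $t\geq0$ be an integer with $w/2-2t>1$, and let $D$ be a cycle with $[D]\notin\{0,c\}$. Then the edges of $D$ that are not in $B_t$ have total length at least $w/2-2t$.
\end{lem}

\begin{proof}
Since $|D|\geq w$, we may assume that $D$ meets $B_t$. Cut $D$ at each of its vertices in $B_t$, obtaining walks $Q_1,\dots,Q_m$. For each such vertex, fix a path of length at most $t$ to $C$. Extend $Q_i$ by the paths at its two ends, and close it up along the shorter way around $C$. This gives a closed walk $W_i$ with
\[
|W_i|\leq|Q_i|+2t+w/2.
\]
Each fixed path is used twice, so the mod $2$ sum of $D,W_1,\dots,W_m$ is a subgraph of $C$ with even degrees. It is therefore empty or equal to $C$. As $[D]\notin\{0,c\}$, some $W_i$ has nonzero class. Then $|W_i|\geq w$, and so $|Q_i|\geq w/2-2t>1$. Thus $Q_i$ has at least two edges and no internal vertex in $B_t$, so none of its edges is in $B_t$.
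\end{proof}

%============================================================================
\section{The high width case}\label{sec:main}
%============================================================================

A \defn{cylinder of $G$} is a cylinder in $\M$ whose two boundary circles are cycles of $G$. The next lemma trades one handle for two holes.

\begin{lem}\label{lem:handle}
Let $h\geq1$ and $n:=h+q$, and let $G$ be a triangulation of $\M=\T_{h,q}$ of width $w\geq4n-1$. Then there is a cylinder $\Sigma$ of $G$, disjoint from the boundary of $\M$, such that deleting its interior leaves a triangulation of $\T_{h-1,q+2}$ of width at least $w/2-2n$.
\end{lem}

\begin{proof}
Take $C$, $c$, $d$ and $B_t$ as in Section~\ref{sec:shortest}. The function $d$ changes by at most $1$ along an edge and is constant around each hole. Extend it to $\overline{\M}$, linearly on each triangle and as a constant on each cap. We will find $\Sigma$ around a level circle of $d$.

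\smallskip
\emph{Level circles.} For $s\in\{0,\dots,n-1\}$, let $R_s$ be the subsurface on which $d\leq s+\frac12$. It is a regular neighbourhood of the union of $B_s$ with the triangles and caps whose vertices all lie in $B_s$. So $R_s$ is connected, and each closed curve in it can be pushed into $B_s$. By Lemma~\ref{lem:half} with $t=n-1$, each such curve has class $0$ or $c$.

By Fact~\ref{fact:homology}(c), no circle in $R_s$ crosses $C$ exactly once, so $C$ cuts $R_s$ into two parts. By Fact~\ref{fact:homology}(b), each part has a boundary circle of class $c$ other than $C$. This gives two circles of class $c$ at level $s+\frac12$, and hence $2n$ disjoint circles of class $c$ in all. They avoid the caps, on which $d$ is an integer.

\smallskip
\emph{Choosing a circle.} Cut $\overline{\M}$ into pieces along these $2n$ circles, and consider the connected multigraph with the pieces as vertices and the circles as edges. By Fact~\ref{fact:homology}(a), deleting one edge never disconnects it, and deleting two always does. So it is a cycle, and each piece has two boundary circles. Since $\chi(\T_{g,2})=-2g$ and $\chi(\overline{\M})=2-2h$, the pieces have $h-1$ handles in total. Thus at most $h-1+q=n-1$ pieces contain a handle or a cap, and these account for at most $2n-2$ of the circles. Let $\Gamma$ be one of the other circles, say at level $s+\frac12$. The two pieces that meet along $\Gamma$ are cylinders disjoint from the caps.

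\smallskip
\emph{The cylinder.} List the edges crossed by $\Gamma$ in cyclic order as $x_1y_1,\dots,x_ky_k$, where $d(x_i)=s$ and $d(y_i)=s+1$. Consecutive edges share a triangle. So, ignoring immediate repetitions, $x_1\dots x_kx_1$ and $y_1\dots y_ky_1$ are closed walks in $B_n$ that are homotopic to $\Gamma$. Each therefore contains a cycle of nonzero class. The walks lie at integer levels, so they avoid all $2n$ circles, and one lies inside each of the two cylinders that meet along $\Gamma$. Neither cycle bounds a disk, so each bounds a cylinder together with $\Gamma$ within its own piece. Let $\Sigma$ be the union of these two cylinders. It is a cylinder of $G$, it avoids the caps, and its boundary lies in $B_n$.

\smallskip
\emph{The new width.} Since $\Gamma$ is nonseparating, deleting the interior of $\Sigma$ from $\M$ leaves a surface $\M'$ homeomorphic to $\T_{h-1,q+2}$. Widths are at least $1$, so we may assume that $w/2-2n>1$. Let $D$ be a cycle in $\M'$ that is nonseparating in $\overline{\M'}$. Once pushed slightly into the interior of $\M'$, it does not separate $\M'$, and so its union with $\Gamma$ does not separate $\overline{\M}$. By Fact~\ref{fact:homology}(a), its class in $\overline{\M}$ is neither $0$ nor $c$. By Lemma~\ref{lem:half} with $t=n$, its edges outside $B_n$ have total length at least $w/2-2n$. These edges have the same lengths in $\M'$ as in $\M$, because the new boundary lies in $B_n$.
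\end{proof}

It remains to iterate the lemma and to empty the cylinders of vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $w_h:=0$ and $w_j:=2w_{j+1}+4(h+j)-1$ for $0\leq j<h$, so that $w_0=f(h)$. Lemma~\ref{lem:handle} turns a triangulation of $\T_{h-j,2j}$ of width at least $w_j$ into a triangulation of $\T_{h-j-1,2j+2}$ of width at least $w_{j+1}-\frac12$. Lengths are integers, so this width is at least $w_{j+1}$. After $h$ steps we have $h$ disjoint cylinders of $G$ such that deleting their interiors leaves a copy $S$ of $\surface_{2h}$. Among all such families of cylinders, take one with the fewest faces.

Note that $G$ is $3$-connected. Indeed, a vertex in a minimal separating set $X$ has neighbours in two components of $G-X$. Its neighbours are the vertices of a cycle, so at least two of them also belong to $X$.

Suppose that a vertex $v$ lies in the interior of one of the cylinders $\Sigma$. By Menger's theorem, there are three paths from $v$ to the boundary of $\Sigma$ that pairwise share only $v$ and meet this boundary only at their last vertices. Two of them end on the same boundary cycle, and their union cuts $\Sigma$ into a disk and a smaller cylinder of $G$. The disk meets $S$ in an arc, so adding it to $S$ gives another copy of $\surface_{2h}$. This contradicts the choice of the family. Hence $S$ contains every vertex of $G$.
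\end{proof}

The closest relative of Lemma~\ref{lem:half} is the observation that cutting along a shortest noncontractible cycle at most halves the length of a shortest such cycle. It was used by Thomassen~\cite{Tho} and Yu~\cite{Yu}; see~\cite[Lemma~1 and Proposition~1]{AHR}. A version for nonseparating cycles is given by Chimani, Hlin\v{e}n\'y and Salazar~\cite[Section~2]{CHS}. Looking for parallel cycles in the distance layers around a shortest one is also a classical idea; compare~\cite{AH,BMR}.

Thomassen and Yu use the halving observation to find planarizing cycles. In the form proved by Albertson, Hutchinson and Richter~\cite[Theorem~1]{AHR}, if $k\geq1$ and a triangulation of $\T_h$ has no noncontractible cycle shorter than $8(k+1)(2^h-1)$, then it has $h$ chordless cycles at pairwise distance at least $k$ whose deletion leaves a planar graph. Single exponential bounds are thus familiar in this setting, and we claim no novelty for the growth rate of $f$. That proof has a separate case for separating cycles, relies on a lemma about concentric cycles around each cap, and reroutes the cycles found by induction around the caps. None of these steps is needed above.

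%============================================================================
\section{Triangulations without spanning spheres with many holes}
%============================================================================

By~\cite[Section~4]{CDF}, the number $2h$ in Theorem~\ref{thm:main} cannot be lowered. We close by noting that, beyond the torus, the hypothesis cannot simply be dropped.

\begin{prop}\label{prop:complete}
Some triangulation of $\T_6$ contains no spanning triangulated $\surface_{12}$.
\end{prop}

\begin{proof}
The complete graph $K_{12}$ triangulates $\T_6$; see~\cite{Rin}. The boundary of a triangulated $\surface_{12}$ consists of $12$ disjoint cycles, which need at least $36$ vertices.
\end{proof}

Conjecture~1.3 of~\cite{CDF} asks for a spanning triangulated $\surface_g$ in every triangulation of a surface of Euler genus $g$. Proposition~\ref{prop:complete} shows that this fails when the holes are required to have disjoint boundaries, as they are there. The example has no bearing on the weaker question in~\cite{NT} about spanning planar Laman subgraphs.

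\end{document}
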